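\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\la{\lambda}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\o{\omega}
\def\vp{\varphi}
\def\L{\Lambda}
\def\G{\Gamma}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\E{\mathbb E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\tQ{\tilde Q}
\def\pr{\mathrm{pr}}
\def\hk{\mathrm{hk}}
\def\se{\mathsf e}
\def\sF{\mathsf f}
\def\sg{\mathsf g}
\def\vac{|\emptyset\rangle}
\newcommand{\Ker}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\bf A classification of square roots of Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

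\begin{document}
\maketitle

\begin{abstract}
We classify the generating functions of spin Hurwitz numbers whose square is a generating function of Hurwitz numbers. Two profiles are free, the base curves and the remaining ramification are arbitrary, and we assume only that the one-row coefficients are nonzero. The list consists of the hypergeometric 2-BKP tau functions and of explicit new families outside the 2-BKP hierarchy.
\end{abstract}

\section{Introduction}

Spin Hurwitz numbers count oddly ramified covers of a spin curve, with a sign given by the parity of the induced theta characteristic \cite{EOP,G}. In Theorem~1.1 of \cite{L}, J.~Lee related them to Hurwitz numbers by an identity $\Phi_B^2=\Phi$. Both sides count covers of $\mathbb P^1$ with two arbitrary odd profiles. The remaining branch points carry 3-cycles on the spin side, and 2- and 3-cycles on the ordinary side.

Such an identity holds for every hypergeometric tau function of the two-component BKP (2-BKP) hierarchy. This is Proposition~2 of Orlov \cite{Or}, and its meaning for spin Hurwitz numbers is explained in \cite{MMNO,AS}. Alexandrov and Shadrin also observed that there are at least two choices for the ordinary side (Section~3.5 of \cite{AS}). To our knowledge, these are the most general results so far. This paper determines when the identity holds, without assuming integrability and without restricting the base curve or the ramification.

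Let $H^h_d(\mu^1,\dots,\mu^r)$ be the disconnected degree $d$ Hurwitz number of a curve of genus $h$. For odd partitions $\mu^i$, let $H^{h,\pm}_d(\mu^1,\dots,\mu^r)$ be the spin Hurwitz number of a spin curve of genus $h$ and parity $\pm$, and let $\chi$ be the Euler characteristic of the domain. Given two sets of power sums $p$ and $p'$, consider
\begin{equation}\label{basic}
\sum_{\mu^1,\mu^2}H^h_d(\mu^1,\dots,\mu^r)\,p_{\mu^1}p'_{\mu^2},
\qquad
\sum_{\mu^1,\mu^2\text{ odd}}2^{-\frac\chi2}H^{h,\pm}_d(\mu^1,\dots,\mu^r)\,p_{\mu^1}p'_{\mu^2}.
\end{equation}
A \emph{Hurwitz series} is a series which in each degree is a linear combination of sums of the first kind, with any $h$ and any $\mu^3,\dots,\mu^r$. A \emph{spin Hurwitz series} is defined likewise from the second kind. Coefficients lie in an algebraically closed field $\K\supset\C$, so they may involve formal parameters.

Put $p_B=(p_1,0,p_3,0,\dots)$ and $\tQ_\la(p)=2^{-\ell(\la)/2}Q_\la(\frac12p_B)$, where $Q_\la$ is the Schur Q-function. By the character formulas, the two kinds of series are exactly
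$$
\Phi_w(p,p')=\sum_\nu w(\nu)s_\nu(p)s_\nu(p'),
\qquad
\Psi_v=\sum_{\la\text{ strict}}v(\la)\tQ_\la(p)\tQ_\la(p'),
$$
where the \emph{weights} $w$ and $v$ are arbitrary functions. We call $\Psi_v$ a \emph{square root} if, for some $w$,
\begin{equation}\label{square}
\Psi_v^2=\Phi_w(p_B,p_B').
\end{equation}
We regard strict partitions as sets. Write $n_k(\la)$ for the number of parts of $\la$ in $\{k,k+2,k+4,\dots\}$, and $\nu^t$ for the conjugate of $\nu$.

\begin{theorem}\label{main}
Suppose $v(\emptyset)=1$ and $v(m)\ne0$ for every one-row partition $(m)$. Then $\Psi_v$ is a square root if and only if $v(\la)=q^{|\la|}u(\la)$, where $q\neq0$ and $u$ is of one of the following types.
\begin{itemize}
\item[(A)] $u$ is multiplicative: $u(\la)=\prod_i u(\la_i)$.
\item[(B)] $u$ is a function of the number $n_1$ of odd parts, or a function of the number $n_2$ of even parts.
\item[(C)] There are $k\geq1$ and $a,c,c'\in\K$, with $c'=0$ if $k>1$, such that for all $m\notin\la$, $m\ne k$,
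$$
u(\la\cup m)=
\begin{cases}
a\,u(\la)+c+c'(-1)^{|\la|}&\text{if } m\in\{k+2,k+4,\dots\},\\
u(\la)&\text{otherwise.}
\end{cases}
$$
\end{itemize}
The series $\Psi_v$ is a 2-BKP tau function exactly when $u$ is of type (A). The weight $w$ in (\ref{square}) is unique up to adding a function that changes sign under $\nu\mapsto\nu^t$.
\end{theorem}

Type (A) is Orlov's family. The function in (B) is arbitrary, and so are the constants and the value $u(k)$ in (C). These two types come from product formulas for two \emph{different} 2-BKP tau functions (Lemma~\ref{products}), which also give $w$ explicitly.

The generating functions of \cite{L} exponentiate a fixed ramification condition, that is, a finite linear combination of profiles. Such a condition is given by a complex polynomial $F$ in the odd power sums $p_j(\la)=\sum_i\la_i^j$ on the spin side, and by a complex shifted symmetric function $G$ on the ordinary side, with $F(\emptyset)=G(\emptyset)=0$. Over base curves of genera $h$ and $h'$ the weights are
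\begin{equation}\label{geom}
v(\la)=(\pm1)^{\ell(\la)}\tilde d_\la^{\,-2h}q^{|\la|}e^{bF(\la)},
\qquad
w(\nu)=d_\nu^{-2h'}q^{|\nu|}e^{bG(\nu)}.
\end{equation}
Here $b,q$ are formal variables, the sign is the parity of the spin curve, and $\tilde d_\la$, $d_\nu$ are the coefficients of the top power of $p_1$ in $\tQ_\la$, $s_\nu$.

\begin{theorem}\label{second}
The weights (\ref{geom}) satisfy (\ref{square}) if and only if $h=h'=0$ and, for some constants $c_j$ and some $\epsilon\in\{0,1\}$,
$$
F=\sum_{j\text{ odd}}c_jp_j,\qquad
G(\nu)=G_\epsilon(\nu):=\sum_{j\text{ odd}}c_j\sum_{i\geq1}\big((\nu_i-i+\epsilon)^j-(-i+\epsilon)^j\big).
$$
\end{theorem}

Lee's identity is the case $F=\frac13p_3+\frac23p_1$, $\epsilon=1$.

The proofs separate the even and odd fermion modes, which turns (\ref{square}) into a question about products of two Schur functions. Section~2 collects the facts we need on symmetric functions. Section~3 sets up the fermions and proves the product formulas. Section~4 derives the constraints on a square root, and Section~5 proves both theorems. Section~6 discusses the nonvanishing hypothesis.

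\section{Symmetric functions}

Let $\L=\K[p_1,p_2,\dots]$ and $\G=\K[p_1,p_3,\dots]$. We view series in $p,p'$ as elements of the completed tensor squares of these rings, which are integral domains. Let $\cH$ be the vector space of all series $\Phi_w(p_B,p_B')$. The substitution $p_r\mapsto q^rp_r$ preserves $\cH$ and multiplies a weight $v$ by $q^{|\la|}$.

\subsection{Character formulas}

The central characters of the symmetric and Sergeev groups are given by
$s_\nu=d_\nu\sum_\mu\mathbf f_\mu(\nu)p_\mu$ and $\tQ_\la=\tilde d_\la\sum_{\mu\text{ odd}}f_\mu(\la)p_\mu$.
The formulas of Frobenius and Gunningham \cite{G} (see Sections~2 and~5 of \cite{L}) read
\begin{align*}
H^h_d(\mu^1,\dots,\mu^r)&=\sum_{|\nu|=d}d_\nu^{2-2h}\prod_i\mathbf f_{\mu^i}(\nu),\\
2^{-\frac\chi2}H^{h,\pm}_d(\mu^1,\dots,\mu^r)&=\sum_{|\la|=d}(\pm1)^{\ell(\la)}\tilde d_\la^{\,2-2h}\prod_if_{\mu^i}(\la).
\end{align*}
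Thus the sums (\ref{basic}) are of the form $\Phi_w$ and $\Psi_v$. Every weight occurs, because in each degree the central characters form a basis of the functions on (strict) partitions. Extended to all degrees as in Section~2 of \cite{L}, the $\mathbf f_\mu$ form a basis of the polynomial algebra of shifted symmetric functions, and the $f_\mu$ form a basis of $\G$. This explains (\ref{geom}).

\subsection{Products of two Schur functions}

We use three consequences of the Littlewood--Richardson rule. The lexicographically largest term of $s_\a s_\b$ is $s_{\a+\b}$. Every term $s_\eta$ has $\ell(\a+\b)\le\ell(\eta)\le\ell(\a)+\ell(\b)$. If $\eta_1=\a_1+\b_1$, its multiplicity is unchanged when the first rows of $\a,\b,\eta$ are deleted.

For $\a\ne\emptyset$ of length $\ell$, put $\hk(\a)=\a_1+\ell-1$ and $\a^-=(\a_2-1,\dots,\a_\ell-1)$. By the Murnaghan--Nakayama rule, the derivation $\partial_N=N\,\partial/\partial p_N$ satisfies
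\begin{equation}\label{MN}
\partial_Ns_\a=0\ \text{ if }N>\hk(\a),\qquad \partial_Ns_\a=\pm s_{\a^-}\ \text{ if }N=\hk(\a).
\end{equation}
Let $\cP$ be the space of possibly infinite sums, over unordered pairs of partitions,
\begin{equation}\label{P}
Z=\sum_{\{\a,\b\}}c_{\a\b}\,s_\a s_\b\otimes s_\a s_\b.
\end{equation}
The nonvanishing in the next lemma is Theorem~1.2 of Hodges and Yin \cite{HY}. We include a short version of their argument.

\begin{lemma}\label{indep}
Suppose (\ref{P}) is homogeneous and not all $c_{\a\b}$ vanish. Let $\theta$ be the lexicographically largest $\a+\b$ with $c_{\a\b}\ne0$. Then the coefficient of $s_\theta$ in the first tensor factor of $Z$ is
$$
Z_\theta=\sum_{\a+\b=\theta}c_{\a\b}\,s_\a s_\b\neq0.
$$
In particular, the expression (\ref{P}) is unique.
\end{lemma}

\begin{proof}
Only the nonvanishing needs proof, and we may assume $\theta\ne\emptyset$. Let $N$ be the largest value of $\hk$ on a member of a pair occurring in $Z_\theta$. Then $\partial_NZ_\theta$ is a combination, with nonzero coefficients, of the products $s_{\a^-}s_\b$ over the occurring ordered pairs with $\hk(\a)=N$. Their leading partitions $\a^-+\b=\theta-(\a-\a^-)$ are distinct, because
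$\a-\a^-=(\a_1-\a_2+1,\dots,\a_{\ell-1}-\a_\ell+1,\a_\ell)$ determines $\a$.
\end{proof}

\section{The operator formalism}

\subsection{Charged and neutral fermions}

We use the infinite wedge space $\cF$ (Chapter~14 of \cite{Kac}) with integer sites, so our $\psi_m$ is $\psi_{m-1/2}$ in \cite{L}. Its basis vectors $|S\rangle$ are indexed by the sets $S\subset\Z$ that differ finitely from the vacuum $\Z_{\le0}$. Elements of $S$ are particles and the other sites are holes. A partition $\nu$ corresponds to $S(\nu)=\{\nu_i-i+1\}$. Define $\pr:\cF\to\G$ by $\pr|S(\nu)\rangle=s_\nu(p_B)$, and by zero in nonzero charge. For an operator $X$, put
$$
\Ker{X}=\sum_S\pr\big(X|S\rangle\big)\otimes\pr|S\rangle.
$$

The neutral fermions are
$$
\phi_m=\tfrac1{\sqrt2}\big(\psi_m+(-1)^m\psi^*_{-m}\big),\qquad
\hat\phi_m=\tfrac{\sqrt{-1}}{\sqrt2}\big(\psi_m-(-1)^m\psi^*_{-m}\big).
$$
Let $\phi[\la]$ be $\phi_{\la_1}\cdots\phi_{\la_\ell}$, followed by $\sqrt2\phi_0$ if $\ell$ is odd. The operators $N_m=\phi_m\phi_m^*$, $m>0$, are commuting projections. For a weight $v$, let $V$ act on each of their joint eigenspaces by $v(\{m:N_m=1\})$. A hat denotes the same construction with $\hat\phi$. The neutral Boson--Fermion correspondence and the factorization of vacuum expectations (see \cite{Y}, and Sections~3.2 and~4 of \cite{L}) give, for any two weights $v,v'$,
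\begin{equation}\label{BF}
\pr\big(\phi[\la]\hat\phi[\mu]\vac\big)=\tQ_\la\tQ_\mu,
\qquad
\Ker{V\hat V'}=\Psi_v\Psi_{v'}.
\end{equation}

We write $V\hat V'$ in the basis $|S\rangle$; the same change of basis underlies \cite{HO}. Call a site $m>0$ \emph{inactive}, \emph{double}, \emph{full} or \emph{empty} according as $S\cap\{m,-m\}$ is $\{-m\}$, $\{m\}$, $\{m,-m\}$ or $\emptyset$. Full and empty sites are called \emph{single}. The commuting symmetric operators
$$
T_m=(-1)^m(\psi_m\psi_{-m}+\psi_{-m}^*\psi_m^*)
$$
exchange full and empty, up to sign. Both $N_m$ and $\hat N_m$ equal $0$ on an inactive site and $1$ on a double site. On a single site they equal $\frac12(1+T_m)$ and $\frac12(1-T_m)$.

Introduce variables $\xi_m,\xi_m'$, their products $\xi_\la,\xi'_\mu$, and the linear form $\E(\xi_\la\xi'_\mu)=v(\la)v'(\mu)$. Put $\s_m=\frac12(\xi_m+\xi_m')$, $\delta_m=\frac12(\xi_m-\xi_m')$ and $\pi_m=\xi_m\xi_m'$. Then
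\begin{equation}\label{amp}
V\hat V'|S\rangle=\sum_EA(S,E)\prod_{m\in E}T_m|S\rangle,\quad
A(S,E)=\E\Big(\prod_{m\in E}\delta_m\prod_{\substack{m\text{ single}\\ m\notin E}}\s_m\prod_{m\text{ double}}\pi_m\Big),
\end{equation}
where $E$ runs over the sets of single sites of $S$. For multiplicative weights this is checked one site at a time, and the general case follows by linearity.

Let $v'=v$ and $v(\emptyset)=1$. By symmetry, $A(S,E)=0$ for odd $|E|$. If $v$ is multiplicative, only $E=\emptyset$ contributes. This gives Orlov's identity: (\ref{square}) holds with
\begin{equation}\label{orlov}
w(\nu)=\prod_{m\in S(\nu),\ m>0}v(m)\prod_{m\notin S(\nu),\ m<0}v(-m).
\end{equation}
Otherwise there is a \emph{minimal failure}, that is, an inclusion-minimal $\la$ with $v(\la)\ne\prod v(\la_i)$. If $S$ has no double sites and its single sites are the parts of $\la$, then
\begin{equation}\label{fail}
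A(S,E)=2^{1-\ell(\la)}\Big(v(\la)-\prod_iv(\la_i)\Big)\neq0\qquad\text{whenever }|E|=2.
\end{equation}

\subsection{Even and odd sites}\label{blocks}

Let $I$ be one of $2\Z$ and $2\Z+1$, and let $I'$ be the other. Then $\cF$ is the graded tensor product of the wedge spaces $\cF_I$ and $\cF_{I'}$. We identify the charge $n$ part of $\cF_I$ with $\L$, so that $s_\g$ corresponds to
$$
S_\g=\{\o+2(\g_i-i)+1: i\geq1\}.
$$
Here $\o=2n$ for odd $I$ and $\o=2n+1$ for even $I$. Adding a box of content $c$ moves a particle from $\o+2c-1$ to $\o+2c+1$. For an operator $X$ on $\cF_I$, let $X_{n,n'}=\sum X_{\g\eta}s_\g\otimes s_\eta$ be its matrix from charge $n'$ to charge $n$, and let $X_n=X_{n,n}$.

The charge zero part of $\cF$ is $\bigoplus_n\L\otimes\L$, where $n$ is the charge on $I$. On it $p_{2r}$ acts as $p_r\otimes1+1\otimes p_r$. Dividing by the images of these operators gives
$$
\G\cong\bigoplus_{n\in\Z}\L,\qquad \pr(f\otimes g)=f\,g^\vee,
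$$
where $g\mapsto g^\vee$ is the substitution $p_r\mapsto-p_r$. We call the summands \emph{blocks}. This description is due to Ariki, Nakajima and Yamada \cite{ANY}. For even operators $X$ on $\cF_I$ and $Y$ on $\cF_{I'}$, it shows that
\begin{equation}\label{component}
\text{the $(n,n')$ block of }\Ker{XY}\text{ is }X_{n,n'}\,(Y_{-n,-n'})^\vee .
\end{equation}

Recall that $S(\nu^t)=\{1-m:m\notin S(\nu)\}$ and $s_\a^\vee=\pm s_{\a^t}$. Hence $S(\nu^t)\cap I=S_\a$ and $S(\nu)\cap I=S_\b$ have the same charge $n$, and $s_\nu(p_B)$ is $\pm s_\a s_\b$ in block $n$. The map $\nu\mapsto(n,\a,\b)$ is a bijection under which conjugation exchanges $\a$ and $\b$. Together with Lemma~\ref{indep}, this proves:

\begin{lemma}\label{H}
A series lies in $\cH$ if and only if it is block diagonal with all blocks in $\cP$. Moreover, $\Phi_w(p_B,p_B')=0$ if and only if $w(\nu^t)=-w(\nu)$ for all $\nu$.
\end{lemma}

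\subsection{Product formulas}

For a function $r:\Z\to\K^\times$, put $r_\b=\prod_{(i,j)\in\b}r(j-i)$ and $\Omega_r=\sum r_\b\,s_\b\otimes s_\b$. Write $\Omega$ for the case $r=1$. Given variables $x,y$, set
$$
\s=xy,\quad \delta^2=(1-x^2)(1-y^2),\quad z=\s+\delta,\quad z'=\s-\delta,\quad \pi=zz'=x^2+y^2-1.
$$
For $0<l\in I$, define an operator $R^l$ on $\cF_I$ by the first formula in (\ref{amp}), with the following amplitudes $A^l(S,E)$. If $E$ contains a site below $l$, the amplitude is zero. Otherwise it is the product of
\begin{itemize}
\item $x$ for each particle and $y$ for each hole in $I\cap(-l,l)$;
\item $\delta$ for each site of $E$, $\s$ for each other single site $m\geq l$, and $\pi$ for each double site $m\geq l$.
\end{itemize}
Only even $|E|$ contribute to $R^l_n$, so its entries are polynomials in $x,y$. The next lemma rests on the classical splitting $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ of the symmetry of two charged fermions. The symbol $\triangle$ denotes symmetric difference.

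\begin{lemma}\label{rot}
For every $n$,
$$
R^l_n\,\Omega=\Big(\sum_\a x^{|S_\a\triangle I_{\le-l}|}s_\a\otimes s_\a\Big)\Big(\sum_\b y^{|S_\b\triangle I_{<l}|}s_\b\otimes s_\b\Big).
$$
\end{lemma}

\begin{proof}
The assertion is $R^l_n(x,y)R^l_n(1,1)=R^l_n(x,1)R^l_n(1,y)$. We may take $x=\cos\vp$, $y=\cos\vp'$ and $\delta=(-1)^{l+1}\sin\vp\sin\vp'$. Take a second copy of $\cF_I$, with fermions $\chi_m$ anticommuting with those of the first, and put
$$
K=\sum_{m\in I}(\psi_m\chi_m^*-\chi_m\psi_m^*),\qquad
K'=\sum_{m\in I}(\psi_m\chi_{-m}-\chi_{-m}^*\psi_m^*).
$$
These operators preserve the total energy, whose eigenspaces are finite dimensional.

We claim that $R^l$ is the expectation of $e^{\vp K}e^{\vp'K'}$ in the state $|I_{\le-l}\rangle$ of the second copy. The summands of $K$ commute, and each generates a plane rotation. The same holds for $K'$. So it suffices to consider one pair of sites $\pm m$.

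If $m\geq l$, the second copy has a particle at $-m$ and a hole at $m$. The terms in which nothing moves give $1$, $xy$, $x^2y^2$ on an inactive, single, double site. One step of $K'$ followed by one of $K$ gives $\sin\vp\sin\vp'$ times the expectation of
$$
\psi_m\chi_m^*\psi_{-m}\chi_m+\chi_{-m}\psi^*_{-m}\chi^*_{-m}\psi^*_m,
$$
which amounts to $\delta T_m$. Two steps of each give $-\delta^2$ on a double site, and $x^2y^2-\delta^2=\pi$.

If $0\le m<l$, the second copy has holes at $\pm m$. The terms in which nothing moves give $x$ for each particle and $y$ for each hole. For $m>0$ there are two more terms. They are equal multiples of $\psi_m\psi_{-m}$ and $\psi_{-m}\psi_m$, so they cancel. This proves the claim.

Let $J_r=\sum_{m\in I}{:}\psi_{m-2r}\psi_m^*{:}$, and let $J_r'$ be its analog for $\chi$. For all $r\in\Z$,
$$
[J_r+J_r',K]=0,\qquad [J_r-J_r',K']=0.
$$
Let $P$ project onto the subspace where the first charge is $n$ and the second is that of $I_{\le-l}$. The case $r=0$ gives $Pe^{\vp K}e^{\vp'K'}P=(Pe^{\vp K}P)(Pe^{\vp'K'}P)$. The subspace is the polynomial ring in $p_r^\pm=J_{-r}\pm J'_{-r}$, $r>0$. The first factor commutes with multiplication by $p_r^+$ and with $\partial/\partial p^+_r$, so it acts on the variables $p^-$ alone. Likewise the second acts on $p^+$ alone. Finally, $R^l_n$ is the matrix element of the product between two vectors of the form
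$$
e^{\sum t_rJ_{-r}}\cdot1=e^{\frac12\sum t_rp_r^+}\,e^{\frac12\sum t_rp_r^-}.
$$
Hence $R^l_n$ is a function of $\vp$ times a function of $\vp'$, and the assertion follows.
\end{proof}

Let $\mathrm a_k(\nu)$ and $\mathrm b_k(\nu)$ count the elements $m$ of $S(\nu)\triangle\Z_{<k}$ with $m-k$ odd and even, respectively.

\begin{lemma}\label{products}
Each of the following products equals $\Phi_w(p_B,p_B')$ for the weight shown.
\begin{itemize}
\item[(a)] $\Psi_{z^{n_1}}\Psi_{z'^{\,n_1}}$, with $w=x^{\mathrm a_1}y^{\mathrm b_1}$.
\item[(b)] $\Psi_{z^{n_2}}\Psi_{z'^{\,n_2}}$, with $w=(x^{\mathrm a_2}y^{\mathrm b_2}+x^{\mathrm b_2}y^{\mathrm a_2})/(x+y)$.
\item[(c)] $\Psi_{z^{n_k}}\Psi_1$ for any $k\geq1$, with $w(\nu)=\big(\frac{1+z}2\big)^{\#\{i\,:\,\nu_i-i+1\geq k\}}$.
\end{itemize}
In particular, these products lie in $\cH$ for all $z,z'\in\K$.
\end{lemma}

\begin{proof}
Let $k\in I$. By Lemma~\ref{rot} and Section~\ref{blocks}, $\Ker{R^k}$ is the element of $\cH$ with weight $x^{\mathrm a_k}y^{\mathrm b_k}$. For $v=z^{n_k}$ and $v'=z'^{\,n_k}$, the operator $R^k$ differs from $V\hat V'$ only by the factors from the $k-1$ sites of $I\cap(-k,k)$. For $k=1$ this gives (a). For $k=2$ we have $R^2(x,y)+R^2(y,x)=(x+y)V\hat V'$, which gives (b). For $x=y$ we may take $z=2x^2-1$ and $z'=1$, and then $R^k=x^{k-1}V\hat V'$. Now (c) follows from
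$$
\mathrm a_k+\mathrm b_k=k-1+2\,\#\{i:\nu_i-i+1\geq k\}.
$$
This equality also shows that the weight in (b) is a polynomial. Every pair $\{z,z'\}$ arises from some $x,y\in\K$.
\end{proof}

\section{Constraints on a square root}

\subsection{Odd and even parts}

Let $\la^o$ and $\la^e$ consist of the odd and the even parts of $\la$. The following lemma needs no nonvanishing hypothesis.

\begin{lemma}\label{split}
Let $v(\emptyset)=1$ and let $\Psi_v$ be a square root. Then $v(\la)=v(\la^o)v(\la^e)$ for all $\la$. Moreover, $v$ is multiplicative on the partitions with only odd parts or on those with only even parts.
\end{lemma}

\begin{proof}
Take $I$ odd, and let $C$ act on block $n$ of $\G$ as multiplication by $n$. It is induced by the charge operator of $I$. The commutator of that operator with $\phi_m$ is $-\sqrt{-1}\hat\phi_m$ for odd $m$ and zero for even $m$. Also $\hat\phi_0\vac=-\sqrt{-1}\phi_0\vac$ and $\phi_0^2=\frac12$. So by (\ref{BF}), $C\tQ_\la$ is a linear combination of the products $\tQ_{(m)}\tQ_{\la\setminus m}$ with $m\in\la$. By the Pieri rule (III.8 of \cite{Mac}), these involve only $\tQ_\mu$ with $\mu\geq\la$ in the dominance order. Thus $C$ is triangular. So is $U=(\sqrt{-1})^{C}$, which is a polynomial in $C$ in each degree.

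Consider the linear condition
\begin{equation}\label{mod4}
(U\otimes1)Z=(1\otimes U)Z.
\end{equation}
It holds for $\Psi_v^2$ by Lemma~\ref{H}. Put $v_0(\la)=v(\la^o)v(\la^e)$. Then $V_0\hat V_0=XY$, with $X$ on the odd sites and $Y$ on the even sites, both of the form (\ref{amp}). Each $T_m$ changes the charge by $\pm2$, and only even $|E|$ occur in $X$. So $X$ preserves the charge modulo $4$, and (\ref{mod4}) holds for $\Psi_{v_0}^2$ too.

Suppose $v\ne v_0$. The lowest term of $\Psi_v^2-\Psi_{v_0}^2$ is $2\sum(v-v_0)(\la)\,\tQ_\la\otimes\tQ_\la$, summed over one degree. By (\ref{mod4}) and triangularity, each $\tQ_\la$ occurring here is an eigenvector of $U$. However, such a $\la$ has parts of both parities. The vector $\phi[\la]\vac$ is a tensor product of vectors in $\cF_I$ and $\cF_{I'}$. Each part contributes charge $1$ or $-1$, the factor $\phi_0$ (if present) contributes $-1$, and different choices give different basis vectors. Since $\L$ is a domain, $\tQ_\la$ has nonzero components in the blocks $\pm1$ if $\ell(\la^o)$ is odd, and in the blocks $0$ and $2$ if it is even. It is therefore not an eigenvector of $U$. Hence $v=v_0$.

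Now suppose there are minimal failures of both parities, and apply (\ref{fail}). On the odd sites, take the two sites of $E$ empty and give the other single sites total charge $c\in\{0,1\}$. This shows $X_{c+2,c-2}\ne0$. On the even sites, take the two sites of $E$ full and give the remaining sites total charge $-c$. This is possible because the site $0$ can contribute $0$ or $-1$. So $Y_{-c-2,-c+2}\neq0$. By (\ref{component}), $\Psi_v^2$ is not block diagonal, a contradiction.
\end{proof}

\subsection{Long columns}

For the rest of this section fix $I$ and $n$, and hence $\o$. Put $m_L=2L-1-\o$. The lowest hole of $S_\g$ is $-m_{\ell(\g)}$, and its highest particle is $m_{\g_1+\o}$.

Call $\g$ and $\eta$ \emph{equivalent} if $S_\eta$ arises from $S_\g$ by exchanging full and empty at some single sites. Then $|\g|=|\eta|$, and $S_\g\setminus S_\eta$ is a union of pairs $\{m,-m\}$ with $m>0$. Call $X=\sum X_{\g\eta}s_\g\otimes s_\eta$ \emph{admissible} if it is symmetric and supported on equivalent pairs. The matrices $(V\hat V)_n$ and $R^l_n$ are admissible. The involution $S\mapsto\{m\in I:-m\notin S\}$ conjugates partitions and replaces $\o$ by $-\o$. It preserves admissibility and $\cP$.

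\begin{lemma}\label{tail}
Let $X$ be admissible with $X\Omega_r\in\cP$. Suppose $X_{\g\eta}\ne0$ and $\ell(\g)<\ell(\eta)$.
\begin{itemize}
\item[(a)] The function $r$ is constant on $\Z_{\le0}$.
\item[(b)] If $r=1$ and $X$ has no terms of degree less than $|\g|$, then $m_L\in S_\g$ for $\ell(\g)<L\le\ell(\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Boson--Fermion correspondence, $(-1)^L\psi_{-m_L}$ acts from charge $n$ to charge $n+1$ as
$$
D_L=\sum_{i\geq0}(-1)^ih_i\,e_{L+i}^\perp .
$$
This operator kills $s_\mu$ if $\ell(\mu)<L$, and deletes the first column of $\mu$ if $\ell(\mu)=L$. It satisfies $D_L(fg)=\sum_i D_{L-i}(f)\,e_i^\perp g$.

Let $j=\ell(\g)\geq1$, and specialize the first tensor factor to $\mathbf x=(x_1,\dots,x_j)$. Then $\Omega_r(\mathbf x)$ involves only Schur functions of length at most $j$, and an element of $\cP$ involves only those of length at most $2j$. Hence
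$$
\sum_{i=0}^jD_{L-i}X(\mathbf x)\cdot e_i^\perp\Omega_r(\mathbf x)=0\qquad(L>2j).
$$
Fix a partition $\kappa$. For $L>j$, let $G_L$ be the coefficient of $s_\kappa$ in $D_LX(\mathbf x)$, multiplied by the Vandermonde determinant of $\mathbf x$. By hypothesis, $G_{\ell(\eta)}\neq0$ when $\kappa$ is $\eta$ without its first column. If $|\kappa|$ is minimal such that some $G_L$ is nonzero, we obtain
\begin{equation}\label{rec}
\sum_{i=0}^jr_{(1^i)}\,e_i(\mathbf x)\,G_{L-i}=0\qquad(L>2j).
\end{equation}
If $r=1$, then (\ref{rec}) holds for every $\kappa$, because $e_i^\perp\Omega(\mathbf x)=e_i(\mathbf x)\Omega(\mathbf x)$. The extreme coefficients of (\ref{rec}) are nonzero, so a solution is determined by its values for large $L$.

A term of $G_L$ comes from an entry $X_{\g'\eta'}$ with $\ell(\g')\le j$, $|\g'|=|\kappa|+L$ and $-m_L\in S_{\g'}\setminus S_{\eta'}$. By equivalence, $m_L\in S_{\g'}$. Since the charge is preserved, $S_{\g'}$ also has an empty site, and thus a hole between $-m_L$ and $0$. So $m_L$ is one of its top $j$ particles. In the alternant of $\g'$ this particle has exponent $L+c$, where $c=j-1-\o$. The other exponents are nonnegative, and their sum does not depend on $L$. Therefore
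$$
G_L=\sum_Bc_L(B)\,\Delta_{L+c,B}(\mathbf x).
$$
Here $B$ runs over a fixed finite family of $(j-1)$-element sets, and $\Delta$ is the alternant with the indicated exponents.

Put $C_L=\sum_Bc_L(B)\Delta_B(x_2,\dots,x_j)$. For large $L$, the terms of (\ref{rec}) with a large power of $x_1$ give $\sum_ir_{(1^i)}e_i(\mathbf x)x_1^{-i}C_{L-i}=0$. The coefficient of $x_1^{-i}$ in this sum is
$$
e_i(x_2,\dots,x_j)\big(r_{(1^i)}C_{L-i}+r_{(1^{i+1})}C_{L-i-1}\big).
$$
Hence
\begin{equation}\label{geo}
C_L=-r(-i)\,C_{L-1}\qquad\text{for }0\le i<j\text{ and all large }L.
\end{equation}

(a) Take $\kappa$ minimal. Then $G_L\neq0$ for infinitely many $L$, so $r(0)=\dots=r(1-j)$. We have also found nonzero entries $X_{\g'\eta'}$ with $\ell(\g')\le j$ and $\ell(\eta')$ arbitrarily large. The argument therefore applies with any larger $j$.

(b) Let $\kappa$ be $\eta$ without its first column. By (\ref{geo}), $c_L(B)=(-1)^Lc(B)$ for large $L$. The sequence $(-1)^L\sum_Bc(B)\Delta_{L+c,B}$ satisfies (\ref{rec}), so it equals $G_L$ for all $L>j$. Taking $L=\ell(\eta)$ shows that $m_{\ell(\eta)}\in S_\g$, and that $c(B)\ne0$ for the set $B$ of the other exponents of $\g$. For $j<L<\ell(\eta)$ we have $G_L=0$ by degree. This forces $L+c\in B$, that is, $m_L\in S_\g$.
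\end{proof}

\subsection{Rectangles}

The next lemma is a converse of Lemma~\ref{rot}.

\begin{lemma}\label{linear}
Let $X$ be admissible with $X\Omega\in\cP$. Then there are linear forms $\cL_l:\K[x,y]\to\K$, for $0<l\in I$, such that $X-\sum_l\cL_l(R^l_n)$ is diagonal.
\end{lemma}

\begin{proof}
Call $\{\a,\b\}$ \emph{balanced} if $\a$ and $\b$ are nonempty rectangles and $\ell(\a)+\ell(\b)=\a_1+\b_1+\o$. The contents $c\le c'$ of their outer corners then satisfy $\o+2c=1-l$ and $\o+2c'=l-1$ for some $0<l\in I$. For any $\g$,
$$
|S_\g\triangle I_{<\o+2c}|=|c|+2\,\#\{\text{boxes of $\g$ of content }c\}.
$$
The unique smallest partition with a given positive number of such boxes is a rectangle with corner of content $c$. So by Lemma~\ref{rot}, the coefficient of a suitable monomial in $R^l_n$ has lowest term $s_\a s_\b\otimes s_\a s_\b$. This coefficient satisfies the hypotheses on $X$, and so does each $s_\g\otimes s_\g$.

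Subtract multiples of these elements from $X$, degree by degree. Either the lemma follows, or we reach an $X$ whose lowest term is a nonzero sum $Z$ as in (\ref{P}) in which all pairs are unbalanced and have nonempty members. We rule this out.

Let $L$ be the largest of the numbers $\a_1+\b_1+\o$ and $\ell(\a)+\ell(\b)$ over the pairs in $Z$. After conjugating if necessary, $L=\theta_1+\o$, with $\theta$ as in Lemma~\ref{indep}. Every term $s_\eta$ of $Z_\theta\ne0$ has $\eta$ equivalent to $\theta$, $\eta_1\le\theta_1$ and $\ell(\theta)\le\ell(\eta)\le L$.

Suppose all these $\eta$ have $\eta_1=\theta_1$, and let $N$ be the largest $\hk(\eta)$. Then $\partial_NZ_\theta\ne0$ by (\ref{MN}). But $N\geq\hk(\theta)$ exceeds $\hk(\a)$ and $\hk(\b)$ for every pair in $Z_\theta$, so $\partial_NZ_\theta=0$. Hence some $\eta$ has $\eta_1<\theta_1$. Then $S_\theta\setminus S_\eta$ contains $m_L$, and so also $-m_L$. This gives $\ell(\theta)<\ell(\eta)=L$.

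Put $d=L-\ell(\theta)$. By Lemma~\ref{tail}(b), $\theta_1=\dots=\theta_d$. Order each pair in $Z_\theta$ so that $\ell(\a)=\ell(\theta)$. Then $\ell(\b)\le d$ and $\b_1=\dots=\b_d$, so $\b=(b^d)$ for some $b$. If $\ell(\theta)=d$, the pair is balanced. So $\ell(\theta)>d$, and with $g=\theta_d-\theta_{d+1}$ we have
$$
Z_\theta=\sum_{b=1}^gc_b\,s_{\theta-(b^d)}\,s_{(b^d)}.
$$
Let $t$ be the first index with $\theta_t<\theta_{d+1}$. Take $i\geq0$ and $\epsilon\in\{0,1\}$ with $1\le2i+\epsilon\le g$. Form $\eta$ from $\theta$ by moving $i$ boxes from row $d$ to row $d+1$, and $\epsilon$ boxes from row $d$ to row $t$. Deleting the first $d-1$ rows and applying the Pieri rule, we find that the coefficient of $s_\eta$ in $Z_\theta$ is
\begin{equation}\label{interval}
c_{i+\epsilon}+\dots+c_{g-i}.
\end{equation}
The set $S_\theta\setminus S_\eta$ has one element for each changed row. Row $d$ contributes $m_{\ell(\theta)+1}$, whose negative is the particle of row $\ell(\theta)+1$. So $\eta$ can be equivalent to $\theta$ only if $(i,\epsilon)=(0,1)$ and $t=\ell(\theta)+1$. In all other cases (\ref{interval}) vanishes.

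The intervals in (\ref{interval}) are $[1,g]$, $[1,g-1]$, $[2,g-1]$, and so on, shrinking one element at a time to a point. Hence $c_1=\dots=c_{g-1}=0$. Thus $c_g\ne0$, and therefore $t=\ell(\theta)+1$. Then $\theta-(g^d)$ is a rectangle and forms a balanced pair with $(g^d)$, a contradiction.
\end{proof}

\section{Square roots}

\noindent{\bf Proof of Theorem~\ref{main}:}
The uniqueness of $w$ is part of Lemma~\ref{H}. The 2-BKP Hirota equation for $\Psi_v$ says that $V\otimes V$ commutes with $\sum_m(-1)^m\phi_m\otimes\phi_{-m}$ (see Section~4 of \cite{L}). The summands with $m\ne0$ move one part between the two factors. So the equation reads $v(\la\cup m)v(\mu)=v(\la)v(\mu\cup m)$, which is multiplicativity. It remains to prove the classification.

\medskip\noindent
\emph{Step 1: the listed weights give square roots.}
We may take $q=1$. Type (A) is (\ref{orlov}). In any bounded range of degrees, a function of $n_k$ is a linear combination of the functions $z^{n_k}$. So type (B) follows from Lemma~\ref{products}(a),(b).

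In type (C), each homogeneous part of $\Psi_u^2$ is polynomial in $u(k),a,c,c'$, so we may take these generic. With $\varepsilon(\la)=(-1)^{|\la|}=(-1)^{n_1(\la)}$, write
$$
u=\frac c{1-a}-\frac{c'}{1+a}\,\varepsilon+u'.
$$
Then $u'$ satisfies the recursion in (C) with $c=c'=0$. It is a multiple of a multiplicative weight, and also a linear combination of $a^{n_k}$ and $a^{n_{k+2}}$. The squares of $\Psi_1$, $\Psi_\varepsilon$ and $\Psi_{u'}$ lie in $\cH$ by (\ref{orlov}). The products $\Psi_1\Psi_\varepsilon$ and $\Psi_1\Psi_{u'}$ lie in $\cH$ by Lemma~\ref{products}(c). The product $\Psi_\varepsilon\Psi_{u'}$ is needed only for $k=1$. The substitution $p_r\mapsto(-1)^rp_r$ turns it into $\Psi_1\Psi_{\varepsilon u'}$, and $\varepsilon u'$ has the same form as $u'$ with $-a$ in place of $a$. Hence $\Psi_u^2\in\cH$.

\medskip\noindent
\emph{Step 2: reduction to one parity.}
Conversely, let $\Psi_v$ be a square root with $v$ not multiplicative. By Lemma~\ref{split}, $V\hat V=XY$, where $X$ acts on a parity class $I$ containing a minimal failure $\la$, and $v$ is multiplicative on $I'$. Put $t_0=1$ and $t_{\pm m}=v(m)^{\pm1}$. The operator $Y$ is diagonal, and moving a particle from $m$ to $m+2$ multiplies its eigenvalue by $t_{m+2}/t_m$. So $(Y_{-n})^\vee$ is a nonzero multiple of some $\Omega_r$, where $r$ runs through these ratios for $m\in I'$. By (\ref{component}) and Lemma~\ref{H}, $X_n\Omega_r\in\cP$.

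Apply (\ref{fail}) with $E=\{\la_1,\la_2\}$, $\la_1$ full and $\la_2$ empty. For some $n$ this gives an entry $X_{\g\eta}\ne0$ with $\ell(\g)<\ell(\eta)$ and $\g_1>\eta_1$. By Lemma~\ref{tail}(a) and its conjugate, $r$ is constant. Thus $v(m)=q^m$ for all $0<m\in I'$ and some $q\ne0$. The weight $u=q^{-|\la|}v$ does not depend on the parts in $I'$. From now on $\E$ and $A$ refer to $u$, and all sites and parts lie in $I$.

\medskip\noindent
\emph{Step 3: reduction to two linear forms.}
A \emph{move} is a pair $(S,E)$ such that $E\neq\emptyset$ and half the sites of $E$ are full. The amplitude $A(S,E)$ does not distinguish full from empty sites, so every nonzero amplitude with $E\ne\emptyset$ is that of a move. By Lemma~\ref{linear}, there are linear forms $\cL_{n,l}$ such that every move of charge $n$ satisfies
\begin{equation}\label{moves}
A(S,E)=\sum_{l\le\min E}\cL_{n,l}\big(A^l(S,E)\big).
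\end{equation}

Let $k$ be the least site that lies in some $E$ with $A(S,E)\ne0$. The terms of (\ref{moves}) with $l<k$ vanish, by induction on $l$. Indeed, interchanging the sites $l$ and $\min E$ preserves $A^l$ and the charge. It produces a move with $A=0$ for which only the term $l$ remains.

For $0<m<k$ and $m\notin\la$, the number $\E(\delta_m\xi_\la)$ is a sum of amplitudes with $m\in E$. Hence $u(\la\cup m)=u(m)u(\la)$. In particular, some move with $A\ne0$ agrees with the vacuum on $(-k,k)$. Remove from it a particle $-m$, where $0\le m<k$. This multiplies each $A^l$, $l\geq k$, by $y/x$. It multiplies $A$ by $u(m)$, or by $1$ if $m=0$. By (\ref{moves}), these factors are all equal. Making a site $0<m<k$ double instead changes neither the $A^l$ nor the charge, so $u(m)^2=1$. The common factor is thus $1$ for even $I$ and $\pm1$ for odd $I$. Replacing $q$ by $-q$ if necessary, we may assume that $u$ does not depend on the parts below $k$.

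For $\la,\mu$ with all parts above $k$, consider
$$
W(\la,\mu)=u(k\cup\la)u(\mu)-u(\la)u(k\cup\mu)=2\,\E(\delta_k\xi_\la\xi'_\mu).
$$
By the choice of $k$, the function $W$ is not identically zero. Expand it by $\xi_m=\s_m+\delta_m$ and $\xi_m'=\s_m-\delta_m$ for $m\in\la\triangle\mu$. The surviving terms are amplitudes of moves with $k\in E$. We can choose these moves to agree with the vacuum on $(-k,k)$ and to have charge $n\in\{0,1\}$, where $n\equiv\ell(\la)+\ell(\mu)+1$ modulo $2$. Let $M$ be the monomial in $x,y$ contributed to $A^k$ by the vacuum on $(-k,k)$. By (\ref{moves}), $W(\la,\mu)$ is the value of $\cL_{n,k}$ on the part of $2M\delta z^{\ell(\la)}z'^{\,\ell(\mu)}$ that is even in $\delta$. So it depends only on $\ell(\la)$ and $\ell(\mu)$.

Since $W\ne0$, both $u(\la)$ and $u(k\cup\la)$ are linear combinations of the functions $W(\la,\mu)$ with $\mu$ fixed. Hence there are linear forms $\sF,\sg$ on $\K[z]$ such that
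$$
u(\la)=\sF(z^{\ell(\la)}),\qquad u(k\cup\la)=\sg(z^{\ell(\la)}).
$$

\medskip\noindent
\emph{Step 4: the recursion.}
For a polynomial $P(z,z')$, let $[\sg,\sF;P]$ be the result of applying $\sg$ in $z$ and $\sF$ in $z'$. Polynomials act on linear forms by $(z\sF)(z^i)=\sF(z^{i+1})$. Put $\se=\sg-z\sF$.

Consider moves with $k+2\in E$ that agree with the vacuum on $(-k,k)$. Only $l=k$ and $l=k+2$ occur in (\ref{moves}). Let $P$ be the product of $\delta^{|E|}$ and the factors $\s,\pi$ of the sites above $k$. Then:
$$
\begin{array}{l|ccc}
\text{site }k&A&A^k/M&A^{k+2}/M\\ \hline
\text{inactive}&[\sF,\sF;P]&P&xyP\\
\text{double}&[\sg,\sg;P]&\pi P&xyP\\
\text{full, not in }E&[\sg,\sF;P]&\s P&x^2P\\
\text{empty, not in }E&[\sg,\sF;P]&\s P&y^2P\\
\text{in }E&[\sg,\sF;P/\delta]&P&0
\end{array}
$$
For moves of equal charge, a linear relation satisfied by both $A^k$ and $A^{k+2}$ is satisfied by $A$. We can multiply $P$ by $\pi$ by adding a double site. We can multiply it by $\s$ by adding a single site, full or empty as the charge requires. Using $x^2+y^2=1+\pi$, we obtain
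\begin{align*}
[\sg,\sg;P]-[\sF,\sF;P]&=[\sg,\sF;(\pi-1)P/\delta],\\
2[\sg,\sF;\s P]-[\sF,\sF;(1+\pi)P]&=[\sg,\sF;(2\s^2-1-\pi)P/\delta].
\end{align*}
Substituting $\sg=z\sF+\se$ turns these into
\begin{equation}\label{r1}
[\se,\se;P]=[\se,\sF;(z'^2-1)P/\delta]=0.
\end{equation}

If $k\geq2$, we may also remove a particle from $(-k,k)$. This multiplies $M$ by $y/x$ and leaves $A$ unchanged. Doing so in the two moves on the left, we get
$$
[\sg,\sF;P]-[\sg,\sF;\s P/\delta]=[\sF,\sF;P]-[\sg,\sF;P/\delta],
$$
where $k$ is full in the first move; both sides have $(A^k,A^{k+2})=(0,MxyP)$. This says
\begin{equation}\label{r2}
[\se,\sF;(z'-1)P/\delta]=0\qquad(k\geq2).
\end{equation}

If $k\geq3$, we may make a site $0<m<k$ full or empty and add a single site of the opposite kind above $k$. This multiplies both $A^l$ by $x^2$ or by $y^2$. So $2[\sF,\sF;\s P]=[\sF,\sF;(1+\pi)P]$, that is,
\begin{equation}\label{r3}
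[(z-1)\sF,(z-1)\sF;P]=0\qquad(k\geq3).
\end{equation}

The monomials $P$ span the symmetric multiples of $(z-z')^2$, and the $P/\delta$ span all antisymmetric polynomials. With $\se_i=\se(z^i)$, the equation $[\se,\se;P]=0$ says
$$
\se_{i+2}\se_j-2\se_{i+1}\se_{j+1}+\se_i\se_{j+2}=0 .
$$
So $\se_i\se_{N-i}$ is affine in $i$. It is also symmetric under $i\mapsto N-i$, and hence constant. Thus $\se_i\se_j=\se_0\se_{i+j}$, which gives $(z-a)\se=0$ for some $a\in\K$.

If $\se=0$ and $k\le2$, then $u$ is a function of $n_k$, which is type (B). If $\se=0$ and $k\geq3$, the same argument applied to (\ref{r3}) gives $(z-a)(z-1)\sF=0$ for some $a$. If $\se\ne0$, then $(z^2-1)\sF$ is a multiple of $\se$ by (\ref{r1}). For $k\geq2$, so is $(z-1)\sF$ by (\ref{r2}).

In the last two cases $(z-a)\se=0$, and $(z-a)\sF$ is killed by $z^2-1$, and by $z-1$ when $k>1$. Therefore
$$
\sF(z^{i+1})-a\,\sF(z^i)=c+c'(-1)^i,\qquad \sg(z^{i+1})-a\,\sg(z^i)=c-c'(-1)^i,
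$$
with $c'=0$ if $k>1$. This is type (C). \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{second}:}
Suppose (\ref{square}) holds. By Lemma~\ref{split}, $v(\la)=v(\la^o)v(\la^e)$. We have $\tilde d_{(2,1)}=\frac1{12}$ and $\tilde d_{(2)}\tilde d_{(1)}=\frac14$, so setting $b=0$ gives $h=0$. The spin curve is then even, and $F(\la)=F(\la^o)+F(\la^e)$.

Write $F$ as a polynomial in $p_1,p_3,\dots,p_{2N-1}$. These power sums are algebraically independent in $N$ variables. So their values on strict partitions with only odd parts are Zariski dense in $\C^N$, and likewise for even parts. Thus $F$ is an additive polynomial on $\C^N$, that is, $F=\sum c_jp_j$.

For such $F$ and $h=0$, formula (\ref{orlov}) gives the weight $q^{|\nu|}e^{bG_1(\nu)}$. Also $G_1(\nu^t)=G_0(\nu)$. By Lemma~\ref{H}, the identity (\ref{square}) is therefore equivalent to
$$
d_\nu^{-2h'}\big(e^{bG(\nu)}+e^{bG(\nu^t)}\big)=e^{bG_0(\nu)}+e^{bG_1(\nu)}\qquad\text{for all }\nu.
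$$
This holds for $h'=0$ and $G=G_\epsilon$. Conversely, it forces $h'=0$ and $(G-G_0)(G-G_1)=0$. The shifted symmetric functions form an integral domain, so $G=G_0$ or $G=G_1$. \qed

\section{Degenerate weights}

The hypothesis $v(m)\ne0$ was used only in Step~2. In particular, all weights of types (A), (B) and (C) give square roots, whether or not they have zeros, and Lemma~\ref{split} constrains every square root.

Without the hypothesis there are further examples. We have $\tQ_{(3,1)}=\frac12s_{(2,2)}(p_B)$, and $\tQ_\la^2$ is the Schur function of the double of $\la$ evaluated at $p_B$ \cite{Y}. Hence $1+\tQ_{(3,1)}(p)\tQ_{(3,1)}(p')$ is a square root, and it is of none of the three types. We have not classified these degenerate cases.

\begin{question}
Which weights $v$ that vanish on some one-row partition give square roots?
\end{question}

\end{document}
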